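\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\rf}[1]{#1^{\overline{2}}}
\newcommand{\CQS}{\mathrm{CQS}}
\newcommand{\YQS}{\mathrm{YQS}}

\title{A Simpler Analysis of Branch Misses in Quicksort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pipelined processor guesses the outcome of every conditional jump and pays for
each wrong guess. Mart\'inez, Nebel and Wild determined the leading term of the
expected number of such branch misses in classic Quicksort and in Yaroslavskiy's
dual-pivot Quicksort, for three prediction schemes and all pivot sampling
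parameters. Their derivation combines a general theorem on Quicksort recurrences,
an earlier distributional analysis of partitioning, stationary distributions of
Markov chains and a calculus of Dirichlet vectors.

We prove their theorem with two potential functions, one for the recursion and one
for the predictors. The only outside input consists of textbook facts about uniform
random variables. The proof needs no steady-state assumption, allows arbitrary
initial predictor states and gives an error term of $O(n)$. It also corrects a slip
in the formula for large samples.
\end{abstract}

\section{Introduction}

Quicksort spends most of its time comparing keys with a pivot and branching on the
result. A processor with an instruction pipeline has to continue before that result
is available, so it follows a \emph{prediction} based on earlier outcomes of the
branch. A wrong prediction, called a \emph{branch miss}, forces it to discard the
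work done in the meantime. Good pivots aggravate the problem, since they make the
comparisons hard to predict.

Brodal and Moruz~\cite{BM} proved that comparison sorting in general has to trade
comparisons against branch misses. Kaligosi and Sanders~\cite{KS} and Biggar et
al.~\cite{BNWG} studied the effect in classic Quicksort (CQS) and computed the miss
rates of simple predictors. Mart\'inez, Nebel and Wild~\cite{MNW} then obtained the
precise leading term for CQS and for Yaroslavskiy's dual-pivot Quicksort (YQS), with
pivots taken from a sample. Wild's dissertation~\cite{Wild} continues this line for
multiway partitioning. Predictors have also been analyzed, again as Markov chains,
in exponentiation and binary search~\cite{ANP} and in pattern matching~\cite{NPV}.

The proof in~\cite{MNW} has four ingredients. The passage from partitioning to
sorting is a theorem of Hennequin~\cite{Hen}, proved by generating functions or, as
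in~\cite{NW}, by Roura's Continuous Master Theorem~\cite{Roura}. The execution
frequencies of the branches come from the distributional analysis in~\cite{NW}. The
predictors are assumed to be in the steady state of their Markov chains. Finally, the
average over the pivots is computed with lemmas on the Dirichlet distribution.

In this paper we replace each ingredient by a short direct argument.
\begin{itemize}
\item The recurrence has an explicit solution for the toll $n+1$. We verify it by
inserting a single key.
\item Both algorithms read a key from the right end exactly when the previous key was
large. All execution frequencies follow at once.
\item Each predictor is governed by the most recent occurrence of a simple pattern.
This gives the miss rate as a geometric series, and it gives a bounded potential
under which \emph{every} execution of a branch has exactly this amortized cost.
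\item The average over the pivots needs only the effect of adding one key to the
sample.
\end{itemize}

The individual tools have precedents. We keep the idea of~\cite{MNW} to condition on
the values of the pivots. The rule for the reading order in YQS was observed by
Aum\"uller and Dietzfelbinger~\cite[Appendix~B.2]{AD}. Counting gaps between keys is
standard in the analysis of search trees~\cite{PM}, and our
identity~\eqref{eq:drop} is a finite version of a known formula for the expected
entropy of a random split (cf.~\cite[Lemma~2.6]{WildEq}). The predictor potential is
the usual series solution of Poisson's equation~\cite[Chapter~17]{MT}, and reading a
history backwards is the idea behind coupling from the past~\cite{PW}. Our
contribution is to assemble these into a proof that depends on none of the cited
analyses.

The result is Theorem~\ref{thm:main}. It differs from the theorem in~\cite{MNW} by
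its sharper error term and by two corrected arguments in the large-sample formula
for YQS; see Section~\ref{sec:discussion}.

\section{Generalized Quicksort}

We consider the algorithms of~\cite{MNW}. One partitioning step produces $s$ parts,
where $s=2$ for CQS and $s=3$ for YQS.

\subsection{Pivot Sampling}

Fix nonnegative integers $\vect t=(t_1,\dots,t_s)$ and put $k=t_1+\dots+t_s+s-1$. A
call draws a sample of $k$ keys. The pivot $P$ is the sample key of rank $t_1+1$, and
in YQS the second pivot $Q$ is the one of rank $t_1+t_2+2$. The pivots divide the
other keys into \emph{classes} $1,\dots,s$, numbered from below. Keys of class $1$
are \emph{small} and keys of class $s$ are \emph{large}. The $m=n-k$ keys outside the
sample are \emph{ordinary}.

\subsection{The Partitioning Methods}

Only the ordinary keys, stored in \texttt{A[1..m]}, are partitioned. The labels on
the right name the \emph{comparison locations}. CQS uses sentinels
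$\texttt{A[0]}\le P\le\texttt{A[m+1]}$ and proceeds as follows.
\begin{verbatim}
    i := 0;  g := m+1
    do
        do i := i+1 while A[i] < P                      (c1)
        do g := g-1 while A[g] > P                      (c2)
        if g > i then swap A[i], A[g]
    while g > i
\end{verbatim}
YQS has a third index, which marks the end of the small keys.
\begin{verbatim}
    l := 1;  i := 1;  g := m
    while i <= g
        if A[i] < P                                     (y1)
            swap A[i], A[l];  l := l+1
        else if A[i] >= Q                               (y2)
            while A[g] > Q and i < g do g := g-1        (y3)
            if A[g] >= P                                (y4)
                swap A[i], A[g]
            else
                swap A[i], A[g];  swap A[i], A[l];  l := l+1
            g := g-1
        i := i+1
\end{verbatim}

\subsection{The Recursive Calls}

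After partitioning, the sample keys join their classes, and each class is sorted
recursively. Subarrays with at most $w$ keys are sorted by Insertionsort, where
$w\ge k$ is a constant. Outside partitioning and its recursive calls, a call
therefore executes $O(1)$ branches.

The input is a random permutation. The \emph{history} of a call consists of the
outcomes of all partitioning comparisons made before it starts. As in~\cite{MNW}, the
implementation is required to \emph{preserve randomness}: given its history, the
sample of a call is a uniformly random $k$-subset of its keys, and its ordinary keys
are in uniformly random order.%
\footnote{For example, take the sample from fixed cells, select the pivots on a copy,
and move the other sample keys according to class and position only. Permuting the
keys within a class then changes neither the pivots nor any step of partitioning, so
all orders of each part stay equally likely. An in-place implementation of YQS is
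given in~\cite{NWM}.}

\section{Notation and Preliminaries}

We put $\alpha_l=t_l+1$ and $\kappa=k+1=\alpha_1+\dots+\alpha_s$. We write $H_x$ for
the harmonic numbers, $\mathrm B$ for the Beta function, $\rf x=x(x+1)$, and
$\vect e_l$ for the $l$th unit vector. Constants in $O$-terms may depend on $\vect t$
and $w$, but not on the pivots or the history.

Only the relative order of keys matters. Within any one call, we may thus take the
keys to be independent and uniform on $(0,1)$. Given the sample, an ordinary key then
has class $l$ with probability $D_l$, where
\[
  \vect D=(P,\,1-P)\ \text{ in CQS},\qquad \vect D=(P,\,Q-P,\,1-Q)\ \text{ in YQS}.
\]
We use three textbook facts about independent uniform keys (see, e.g.,~\cite{DN}).
\begin{itemize}
\item[(U1)] Their relative order is uniformly random and independent of their sorted
values.
\item[(U2)] The $x$th smallest of $x+y-1$ keys has density
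$p^{x-1}(1-p)^{y-1}/\mathrm B(x,y)$.
\item[(U3)] Given the value $v$ of one order statistic, the keys below it are
distributed as a set of independent uniform keys on $(0,v)$, and those above it as
such a set on $(v,1)$.
\end{itemize}

\section{The Quicksort Recurrence}

The \emph{discrete entropy} of the sampling parameter is
\[
  \ent=\sum_{l=1}^s\frac{\alpha_l}{\kappa}\,(H_\kappa-H_{\alpha_l})>0 .
\]

\begin{theorem}[Recurrence]\label{thm:rec}
Suppose that calls on at most $w$ keys cost $O(1)$, and that for every history a call
on $n>w$ keys has expected cost $an+O(1)$, excluding its recursive calls. Then the
expected cost of sorting $n$ keys is $\frac{a}{\ent}\,n\ln n+O(n)$.
\end{theorem}

\begin{proof}
Let $\Phi(x)=x(H_x-1)$, so that $\Phi(1)=0$ and $\Phi(x+1)-\Phi(x)=H_x$. We first
show that the sizes $J_1,\dots,J_s$ of the subproblems satisfy
\begin{equation}\label{eq:drop}
  \Phi(n+1)-\sum_{l=1}^s\E[\Phi(J_l+1)]=(n+1)\,\ent .
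\end{equation}
Start with the sample and insert the ordinary keys one at a time. At any moment, the
keys present cut $(0,1)$ into $N$ gaps, of which $x_l$ lie in the range of class $l$.
Put
\[
  \Psi=\Phi(N)-\sum_l\Phi(x_l)=\sum_l x_l\,(H_N-H_{x_l}).
\]
Given the relative order so far, the next key is equally likely to fall into each
gap. It raises $N$ by one, and it raises $x_l$ by one with probability $x_l/N$. The
expected increase of $\Psi$ is thus $H_N-\sum_l (x_l/N)H_{x_l}=\Psi/N$, which means
that $\E[\Psi]/N$ never changes. Initially $x_l=\alpha_l$ and $\Psi/N=\ent$; at the
end $x_l=J_l+1$ and $N=n+1$. This is~\eqref{eq:drop}.

Charge calls on empty subarrays to their callers. We claim that, for every history,
the expected total cost of a call on $n$ keys is within $Cn$ of
$\frac a\ent\Phi(n+1)$. Choose $C$ so large that this holds for $n\le w$, and that
for $n>w$ the call's own expected cost is within $C$ of $a(n+1)$. For $n>w$, apply the
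induction hypothesis to each recursive call, given that call's history. Since
$\sum_lJ_l\le n-1$, the expected total is within $C+C(n-1)$ of
\[
  a(n+1)+\frac a\ent\sum_l\E[\Phi(J_l+1)]=\frac a\ent\,\Phi(n+1).
\]
Finally, $\Phi(n+1)=n\ln n+O(n)$.
\end{proof}

\section{Branch Mispredictions}

It remains to count the misses in one partitioning step. Prediction is \emph{local}:
every branch in the code has its own predictor, which sees only the outcomes of that
branch and keeps its state from one call to the next.

\subsection{Reading Order and Conditional Independence}

A key is \emph{read} when it is first compared with a pivot. Let $X_1,\dots,X_m$ be
the classes of the ordinary keys in the order in which they are read.

\begin{lemma}[Reading order]\label{lem:read}
In both algorithms, the first key is read by \texttt{i}. Each later key is read by
\texttt{g} if the previous key was large, and by \texttt{i} otherwise. After the last
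key has been classified, at most two more comparisons are made. Given the sample,
$X_1,\dots,X_m$ are independent with distribution $\vect D$.
\end{lemma}

\begin{proof}
The unread keys form an interval of the array, which no swap touches. Index
\texttt{i} reads from its left end until it meets a large key. Then \texttt{g} reads
from its right end until it meets a key that is not large, and \texttt{i} takes over
again. Once the interval is empty, CQS tests the two cells at the boundary between
small and large keys, and YQS at most executes y3 and y4 once more. The cell read next
is determined by the classes seen so far, and its key has not been inspected. This
gives the last assertion.
\end{proof}

\subsection{Probabilities of Branches}

By Lemma~\ref{lem:read}, whether key $j\ge2$ reaches a location $u$ depends only on
$X_{j-1}$ and $X_j$. Table~\ref{tab:branches} lists the two conditions. Given the
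sample, their probabilities multiply to $\rho_u$. Given also $X_1,\dots,X_{j-1}$ and
the event that key $j\ge1$ reaches $u$, the test at $u$ is true with probability
$p_u$.

\begin{table}[ht]
\centering
\begin{tabular}{cllcc}
\toprule
$u$ & previous key & current key & $\rho_u$ & $p_u$\\
\midrule
c1 & small & any & $D_1$ & $D_1$\\
c2 & large & any & $D_2$ & $D_2$\\
\midrule
y1 & not large & any & $D_1+D_2$ & $D_1$\\
y2 & not large & not small & $(D_1+D_2)(D_2+D_3)$ & $D_3/(D_2+D_3)$\\
y3 & large & any & $D_3$ & $D_3$\\
y4 & large & not large & $D_3(D_1+D_2)$ & $D_2/(D_1+D_2)$\\
\bottomrule
\end{tabular}
\caption{When a key reaches each comparison location, and how it branches there.}
\label{tab:branches}
\end{table}

\subsection{Prediction Schemes}

We write $1$ and $0$ for the outcomes true and false. The three schemes
of~\cite{MNW} treat them symmetrically.
\begin{itemize}
\item The \emph{1-bit} predictor predicts the last outcome.
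\item The \emph{2-bit saturating counter} (sc) has a value in $\{0,1,2,3\}$. Outcome
$1$ increments it and outcome $0$ decrements it, where possible. It predicts $1$ if
its value is at least $2$.
\item The \emph{2-bit flip-on-consecutive} predictor (fc) stores its prediction and
the last outcome. If an outcome repeats the last one, it becomes the prediction;
otherwise the prediction stays. Thus the prediction flips after two misses in a row.
\end{itemize}
With $q=p(1-p)$, their \emph{miss-rate functions} are
\begin{equation}\label{eq:f}
  f_{\text{1-bit}}(p)=2q,\qquad
  f_{\text{sc}}(p)=\frac{q}{1-2q},\qquad
  f_{\text{fc}}(p)=\frac{2q^2+q}{1-q}.
\end{equation}
We write $f$ for the function of the scheme in use. Note that $f(p)=f(1-p)$.

\begin{lemma}[Amortized miss rate]\label{lem:pred}
For each scheme and each $p\in[0,1]$, there is a function $h$ on the predictor states
with $|h|\le4$ and the following property. Let a predictor in any state $\sigma$ meet
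an outcome that is $1$ with probability $p$. If $\sigma'$ is its next state and $M$ is
the indicator of a miss, then
\[
  \E\bigl[M+h(\sigma')-h(\sigma)\bigr]=f(p).
\]
\end{lemma}

\begin{proof}
List the past outcomes from newest to oldest. For each scheme we give a set $W$ of
words such that the prediction is $1$, whatever the initial state, if this list
begins with a word in $W$. The complemented words $\overline W$ force the
prediction~$0$.

The 1-bit predictor looks at the newest outcome. The fc predictor follows the newest
two equal consecutive outcomes. For the sc predictor, cut the list into disjoint
pairs. An equal pair forces its value as the prediction. An unequal pair maps the
counter values $(0,1,2,3)$ to $(0,1,2,2)$ or $(1,1,2,3)$, so it leaves the prediction
unchanged. Hence the newest equal pair decides. This yields the following sets, in
which no word is a prefix of another. A geometric series gives the probability
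$\pi(p)$ that an infinite list of independent outcomes begins with a word in $W$.
\[
\begin{array}{c|ccc}
 & \text{1-bit} & \text{sc} & \text{fc}\\ \hline
 W & 1 & \{01,10\}^*\,11 & (10)^*\,11\ \cup\ 0\,(10)^*\,11\\[2pt]
 \pi(p) & p & p^2/(1-2q) & p^2(2-p)/(1-q)
\end{array}
\]
In all three cases, the newest $j$ outcomes force a prediction unless their first
$\lfloor j/2\rfloor$ disjoint pairs are all unequal. This exception has probability
$(2q)^{\lfloor j/2\rfloor}\le2^{-\lfloor j/2\rfloor}$. An infinite list therefore
almost surely forces a prediction, and that prediction misses a fresh outcome with
probability $(1-p)\,\pi(p)+p\,\pi(1-p)=f(p)$.

Let $\mu_j(\sigma)$ be the probability that a predictor started in $\sigma$ misses the
$(j+1)$st of a sequence of independent outcomes. Extend the $j$ earlier outcomes to an
infinite list. Outside the exception, the actual prediction is the one forced by this
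list, so $|\mu_j(\sigma)-f(p)|\le2^{-\lfloor j/2\rfloor}$. Hence
\[
  h(\sigma)=\sum_{j\ge0}\bigl(\mu_j(\sigma)-f(p)\bigr)
\]
satisfies $|h|\le4$. Since $\mu_0(\sigma)=\E[M]$ and
$\mu_{j+1}(\sigma)=\E[\mu_j(\sigma')]$, splitting off the first summand gives
$h(\sigma)=\E[M]-f(p)+\E[h(\sigma')]$.
\end{proof}

\subsection{Results}

Let $F(\vect D)=\sum_u\rho_uf(p_u)$, summed over the locations of the algorithm. By
Table~\ref{tab:branches} and the symmetry of $f$, we have $F_{\CQS}(\vect d)=f(d_1)$
and
\begin{equation}\label{eq:F}
\begin{split}
  F_{\YQS}(\vect d)={}&(d_1+d_2)\,f(d_2+d_3)
   +(d_1+d_2)(d_2+d_3)\,f\Bigl(\frac{d_2}{d_2+d_3}\Bigr)\\
  &+d_3\,f(d_1+d_2)+d_3(d_1+d_2)\,f\Bigl(\frac{d_1}{d_1+d_2}\Bigr).
\end{split}
\end{equation}
A summand with a vanishing denominator is read as $0$. Since $f$ is bounded and
continuous, this makes $F$ continuous on the closed simplex. For $c\in\{1,2\}$, put
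\[
  \gamma^{(c)}_{x,y}=\frac1{\mathrm B(x,y)}\int_0^1\frac{p^x(1-p)^y}{\frac1c-p(1-p)}\,dp .
\]

\begin{theorem}[Main result]\label{thm:main}
Fix $\vect t$, $w$, one of the three schemes and arbitrary initial predictor states.
The expected number of branch misses in sorting a random permutation of length $n$ is
\[
  \frac{a}{\ent}\,n\ln n+O(n),
\]
where $a=a_{\CQS}=g_{\alpha_1,\alpha_2}$ for CQS, and for YQS
\begin{align*}
 a=a_{\YQS}={}&\frac{\alpha_1}{\kappa}\,g_{\alpha_1+1,\alpha_2+\alpha_3}
             +\frac{\alpha_2}{\kappa}\,g_{\alpha_1,\alpha_2+\alpha_3+1}\\
 &+\frac{\alpha_1\alpha_2}{\rf\kappa}\,g_{\alpha_2+1,\alpha_3}
  +\frac{\alpha_1\alpha_3}{\rf\kappa}\,g_{\alpha_2,\alpha_3+1}
  +\frac{\rf{\alpha_2}}{\rf\kappa}\,g_{\alpha_2+2,\alpha_3}
  +\frac{\alpha_2\alpha_3}{\rf\kappa}\,g_{\alpha_2+1,\alpha_3+1}\\
 &+\frac{\alpha_3}{\kappa}\,g_{\alpha_1+\alpha_2,\alpha_3+1}\\
 &+\frac{\alpha_1\alpha_3}{\rf\kappa}\,g_{\alpha_1+1,\alpha_2}
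  +\frac{\alpha_2\alpha_3}{\rf\kappa}\,g_{\alpha_1,\alpha_2+1}.
\end{align*}
For the 1-bit, sc and fc predictors, respectively, $g_{x,y}$ equals
\begin{equation}\label{eq:g}
  \frac{2xy}{\rf{(x+y)}},\qquad
  \frac12\,\gamma^{(2)}_{x,y},\qquad
  \frac{2xy}{\rf{(x+y)}}\,\gamma^{(1)}_{x+1,y+1}+\gamma^{(1)}_{x,y}.
\end{equation}
If $k\to\infty$ and $\vect t/k\to\vect\tau$, then $a\to a^*=F(\vect\tau)$ and
$\ent\to\ent^*=-\sum_l\tau_l\ln\tau_l$. The coefficient $a/\ent$ thus tends to
$a^*/\ent^*$, except when $\vect\tau$ is a unit vector. In that case $a^*=\ent^*=0$,
and the coefficient tends to $0$.
\end{theorem}

\begin{proof}
\emph{One partitioning step.}
Condition on the history and the sample of a call. Fix a location $u$, and take $h$
from Lemma~\ref{lem:pred} for $p=p_u$. Let $\sigma_j$ be the state of the predictor at
$u$ after $j$ keys have been classified, and let $M_j$ indicate that key $j$ causes a
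miss there. If key $j$ does not reach $u$, then $M_j=0$ and $\sigma_j=\sigma_{j-1}$.
If it does, Lemma~\ref{lem:pred} applies conditionally on $X_1,\dots,X_{j-1}$, which
determine $\sigma_{j-1}$. Hence
\[
  \E\bigl[M_j+h(\sigma_j)-h(\sigma_{j-1})\bigr]
  =f(p_u)\,\Prob(\text{key $j$ reaches $u$}).
\]
The last probability is $\rho_u$ for $j\ge2$. On summing over $j$, the potential
telescopes, and $\E[M_1+\dots+M_m]$ is within $9$ of $m\rho_uf(p_u)$.

All other branches cause $O(1)$ misses. Indeed, at most two comparisons remain. Each
index test in the partitioning code is true every time, except possibly the last. It
causes at most three misses, because every scheme predicts $1$ after the outcomes
$11$. The rest of the call executes $O(1)$ branches.

Summing over $u$ and averaging over the sample, we find that the call has
$\E[F(\vect D)]\,n+O(1)$ expected misses for every history. Theorem~\ref{thm:rec} now
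gives the asymptotic formula, with $a=\E[F(\vect D)]$.

\smallskip
\emph{The constants.}
Define $g_{x,y}$ as the mean of $f$ under the density in (U2). Inserting~\eqref{eq:f}
and using $\mathrm B(x+1,y+1)/\mathrm B(x,y)=xy/\rf{(x+y)}$ gives~\eqref{eq:g}. For
CQS, $a=\E[f(P)]=g_{\alpha_1,\alpha_2}$ by (U2).

For YQS, we show the sampling parameter as a subscript of $\E$. The pivots have ranks
$\alpha_1$ and $\alpha_1+\alpha_2$ in the sample. Also, $Q$ is the $\alpha_2$th of the
$\alpha_2+\alpha_3-1$ sample keys above $P$, and $P$ is the $\alpha_1$th of the
$\alpha_1+\alpha_2-1$ sample keys below $Q$. By (U2) and (U3), the four values of $f$
in $F_{\YQS}(\vect D)$ have means
\begin{equation}\label{eq:four}
\begin{aligned}
  \E_{\vect\alpha}[f(1-P)]&=g_{\alpha_1,\alpha_2+\alpha_3},&\qquad
  \E_{\vect\alpha}\bigl[f\bigl(\tfrac{Q-P}{1-P}\bigr)\bigr]&=g_{\alpha_2,\alpha_3},\\
  \E_{\vect\alpha}[f(Q)]&=g_{\alpha_1+\alpha_2,\alpha_3},&
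  \E_{\vect\alpha}\bigl[f\bigl(\tfrac PQ\bigr)\bigr]&=g_{\alpha_1,\alpha_2}.
\end{aligned}
\end{equation}
The weights in front of them are handled by one identity, valid for both algorithms
and every bounded measurable $G$:
\begin{equation}\label{eq:one}
  \E_{\vect\alpha}[D_l\,G(\vect D)]
  =\frac{\alpha_l}{\kappa}\,\E_{\vect\alpha+\vect e_l}[G(\vect D)].
\end{equation}
To see it, draw one more key. The left side is the expectation of $G(\vect D)$ times
the indicator that this key has class $l$. By (U1), its rank among the $\kappa$ keys
is uniform and independent of their sorted values. Exactly $\alpha_l$ ranks put it in
class $l$. For each of them, the old pivots are the keys that the parameter
$\vect\alpha+\vect e_l$ selects from the enlarged sample. This proves~\eqref{eq:one}.

The four weights in~\eqref{eq:F} expand to
\[
  D_1+D_2,\qquad D_1D_2+D_1D_3+D_2^2+D_2D_3,\qquad D_3,\qquad D_1D_3+D_2D_3 .
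\]
Remove each factor $D_l$ by~\eqref{eq:one}, which raises $\alpha_l$ and $\kappa$ by
one, and then apply~\eqref{eq:four}. The nine monomials give the nine terms of
$a_{\YQS}$, in the order stated.

\smallskip
\emph{Large samples.}
By~\eqref{eq:one}, $\E[D_l]=\alpha_l/\kappa\to\tau_l$ and
$\E[D_l^2]=\rf{\alpha_l}/\rf\kappa\to\tau_l^2$. So $\vect D\to\vect\tau$ in
probability, and $a=\E[F(\vect D)]\to F(\vect\tau)$ because $F$ is bounded and
continuous. Also $\ent\to\ent^*$, since the $l$th summand of $\ent$ differs from
$\frac{\alpha_l}\kappa\ln\frac\kappa{\alpha_l}$ by at most $1/\kappa$.

Finally, let $\vect\tau=\vect e_l$ and put $\varepsilon=1-\alpha_l/\kappa\to0$. Since
$q\le\frac14$, each scheme has $f(p)\le2q\le2\min(p,1-p)$. Every summand of
$F(\vect d)$ is therefore at most $2(1-d_l)$, and $a\le8\varepsilon$. The $\alpha_r$
with $r\ne l$ sum to the integer $\varepsilon\kappa\ge1$, so
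\[
  \ent\ge\varepsilon\,(H_\kappa-H_{\varepsilon\kappa})
      \ge\varepsilon\ln\frac{\kappa+1}{\varepsilon\kappa+1}
      \ge\varepsilon\ln\frac1{2\varepsilon}.
\]
Hence $a/\ent\to0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

For every fixed $\vect t$, the constants in Theorem~\ref{thm:main} are those
of~\cite{MNW}, term by term. For example, with 1-bit prediction and no sampling we get
$a_{\CQS}/\ent=\frac13\big/\frac12=\frac23$ and
$a_{\YQS}/\ent=\frac{101}{180}\big/\frac56\approx0.6733$. A separate lemma
of~\cite{MNW} evaluates the integrals $\gamma^{(c)}_{x,y}$ as finite sums; neither the
statement of the theorem nor our proof uses it.

\subsection{The Formula for Large Samples}

As in~\cite{MNW}, the sample size does not grow with $n$; the limit $k\to\infty$ is
taken in the coefficient of $n\ln n$. The arXiv version of~\cite{MNW} states
$a^*_{\YQS}$ with $f(\tau_2)$ and $f(\tau_1)$ in the second and fourth summands. These
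should be $f(\tau_2/(\tau_2+\tau_3))$ and $f(\tau_1/(\tau_1+\tau_2))$, as
in~\eqref{eq:F}, because a key reaches y2 or y4 only after one class has been ruled
out.

The numerical values in~\cite{MNW} confirm the correction. For
$\vect\tau=(\frac13,\frac13,\frac13)$, formula~\eqref{eq:F} gives $\frac79$,
$\frac{11}{15}$ and $\frac{47}{63}$ for the three schemes, in agreement with the table
of coefficients there. The printed formula would give $\frac{20}{27}$ in place of
$\frac79$.

\subsection{The Steady State}

The number of executions of a branch depends on its own outcomes, and each call
inherits its predictor states from earlier calls. A steady-state analysis has to show
that neither effect changes the leading term. The potential of Lemma~\ref{lem:pred}
settles both. Its identity holds in every state and for every single execution, so the
two effects together amount to at most $8$ expected misses per location and call.

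\appendix
\section{Index of Notation}

\begin{tabular}{@{}ll@{}}
$n,\ k,\ m$ & numbers of keys, sample keys and ordinary keys in a call\\
$s,\ w$ & number of parts; Insertionsort threshold\\
$\vect t,\ \vect\alpha,\ \kappa$ & sampling parameter; $\alpha_l=t_l+1$; $\kappa=k+1$\\
$P,\ Q,\ \vect D$ & pivots; class probabilities given the sample\\
$\ent,\ \ent^*$ & discrete entropy and its limit for large samples\\
$\Phi,\ h$ & potentials for the recursion and for a predictor\\
$\rho_u,\ p_u$ & probabilities of reaching location $u$ and of a true test there\\
$f,\ g_{x,y}$ & miss-rate function and its mean under the density in (U2)\\
$F,\ a$ & misses per key given the pivots; $a=\E[F(\vect D)]$
\end{tabular}

\end{document}
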